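\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{\mathrm d}
\newcommand{\lb}{\lambda_{\mathrm b}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hypocoercivity of tempered bouncy particle samplers]
{A Short Proof of Hypocoercivity for Tempered Bouncy Particle Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mijatovi\'c and Niraj proved that the Tempered Bouncy Particle Sampler converges
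exponentially in $L^2$, at an explicit rate, for heavy-tailed targets that satisfy a
weighted Poincar\'e inequality. We give a short, self-contained proof of their theorem.
The Lyapunov functional is a sum of two squares, chosen so that the cross terms caused by
refreshment cancel. Path reversal replaces the identification of a core, and one
integration by parts replaces the weighted Bochner formula. The proof uses no bound on
second derivatives of the potential or of the tempering function, and it gives a better
rate and prefactor.
\end{abstract}

\maketitle

\section{Introduction}

The Bouncy Particle Sampler (BPS)~\cite{BVD} explores a target distribution along straight
lines, with a velocity that is reflected or resampled at random times. On heavy-tailed
targets it is slow, because the particle travels no faster in the tails than in the
bulk~\cite{ADW,RR}. Mijatovi\'c and Niraj~\cite{MN} removed this obstacle by letting the
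scale of the resampled velocity grow with the position, and proved an explicit exponential
convergence bound for the resulting process. Their proof requires a core for the generator
of the sampler, Schauder theory for an auxiliary diffusion, a weighted Bochner formula and
several approximation arguments. We show that the theorem can be proved without these
ingredients.

\subsection{Model and main results}

As in~\cite{MN}, the functions $U:\R^d\to\R$ and $\sigma:\R^d\to[1,\infty)$ are smooth, and
the target is the probability measure $\mu(\ud x)\propto e^{-U(x)}\ud x$. Put
$\kappa_x\coloneqq\mathcal N(0,\sigma^2(x)I_d)$ and
\[
 \mu_\sigma(\ud x,\ud v)\coloneqq\mu(\ud x)\kappa_x(\ud v)\propto e^{-H(x,v)}\ud x\,\ud v,
 \qquad H(x,v)\coloneqq U(x)+\frac{|v|^2}{2\sigma^2(x)}+d\log\sigma(x).
\]
The gradient
\begin{equation}\label{eq:gradH}
 \nabla_xH=\nabla U+\Bigl(d-\frac{|v|^2}{\sigma^2}\Bigr)\frac{\nabla\sigma}{\sigma}
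\end{equation}
depends on $(x,v)$ only through $(x,|v|)$. So does the unit vector
$n\coloneqq\nabla_xH/|\nabla_xH|$, which we set to $e_1$ where $\nabla_xH=0$. Write
$Rv\coloneqq v-2(v\cdot n)n$.

The \emph{Tempered Bouncy Particle Sampler} is the piecewise deterministic Markov process
$(X,V)$ with $\dot X_t=V_t$, whose velocity is constant between jumps of two kinds:
\begin{itemize}
\item \emph{bounces} $v\mapsto Rv$, at rate $\lb(x,v)\coloneqq(v\cdot\nabla_xH(x,v))_+$;
\item \emph{refreshments}, in which $v$ is redrawn from $\kappa_x$, at a constant rate
$\lambda>0$.
\end{itemize}
Its semigroup is $\cP_tf(x,v)\coloneqq\E_{(x,v)}f(X_t,V_t)$. We write $\|\cdot\|$ and
$\ip\cdot\cdot$ for the norm and inner product of $L^2(\mu_\sigma)$, and $L^2_0$ for
functions of mean zero. We regard $L^2(\mu)$ as the subspace of functions of $x$ alone. The
orthogonal projection onto it is $\Pi f(x)\coloneqq\int f(x,v)\kappa_x(\ud v)$.

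\subsubsection{The main result}
We make two assumptions.
\begin{enumerate}[start=0,label=(\textbf{A\arabic*})]
\item\label{A0} There is $m>0$ such that
$m\|g-\mu(g)\|^2\le\int\sigma^2|\nabla g|^2\,\ud\mu$ for all $g\in C^1_b(\R^d)$.
\item\label{A1} There are constants $M_D$ and $M_{U,\sigma}$ such that
$|\nabla\sigma|\le M_D$ and $\sigma|\nabla U|\le M_{U,\sigma}$.
\end{enumerate}
Define
\begin{equation}\label{eq:constants}
 M\coloneqq M_{U,\sigma}+\sqrt{2d+24}\,M_D,\qquad
 \beta\coloneqq2+\frac{6M}{\sqrt m},\qquad
 \tau\coloneqq\frac{2}{3\lambda}\Bigl(1+\beta+\frac{\lambda}{\sqrt m}\Bigr)^2.
\end{equation}

\begin{theorem}\label{thm:main}
Under \ref{A0} and \ref{A1}, every $f\in L^2_0(\mu_\sigma)$ satisfies
\[
 \|\cP_tf\|^2\le e^{1-t/\tau}\|f\|^2\qquad\text{for all }t\ge0.
\]
\end{theorem}

This contains the main theorem of~\cite{MN}, with its constants. Below, $|\cdot|_F$ is the
Frobenius norm.

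\begin{corollary}[{\cite[Thm~1.1]{MN}}]\label{cor:MN}
Assume \ref{A0} and \ref{A1}. Assume also that $\sigma|\nabla^2\sigma|_F\le M_H$, that
$\sigma^2|\nabla^2U|_F$ is bounded, and that $\sigma^2\nabla^2U\succeq-KI_d$ with $K\ge0$.
Set
\begin{align*}
 K_1&\coloneqq3M_{U,\sigma}M_D+(2+\sqrt d)M_H+\bigl(2+2(\sqrt d+2)^2\bigr)M_D^2+K,\\
 K_0&\coloneqq4d(d+2)\bigl[1+\bigl(K_1+4(M_{U,\sigma}^2+2(d+12)M_D^2)\bigr)/m\bigr].
\end{align*}
Then, for all $f\in L^2_0(\mu_\sigma)$ and $t\ge0$,
\[
 \|\cP_tf\|^2\le3e^{-\nu t}\|f\|^2,\qquad\text{where}\quad
 \frac1\nu\coloneqq\frac3\lambda\Bigl(4+\Bigl(2\sqrt{K_0}+\frac{\lambda}{2\sqrt m}\Bigr)^2\Bigr).
\]
\end{corollary}

\begin{proof}
Since $K_1\ge0$ and $d(d+2)\ge3$,
\[
 (1+\beta)^2\le18+72M^2/m\le18+144\bigl(M_{U,\sigma}^2+2(d+12)M_D^2\bigr)/m\le3K_0 .
\]
Hence $\tau\le\frac{3}{4\lambda}(4\sqrt{K_0}+\lambda/\sqrt m)^2\le1/\nu$. As $e<3$, the
claim follows from Theorem~\ref{thm:main}.
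\end{proof}

\subsubsection{Mixing time estimate}
For an initial law $\mu_0$, let $t_{\mathrm{mix}}(\varepsilon,\mu_0)$ be the time after
which $\chi^2(\mu_0\cP_t\|\mu_\sigma)$ stays at or below $\varepsilon$. If $\mu_0$ has
density $1+f$ with respect to $\mu_\sigma$, then $\mu_0\cP_t$ has density $1+\cP_t^*f$. The
operators $\cP_t^*$ and $\cP_t$ have the same norm on $L^2_0(\mu_\sigma)$, so
Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:mix}
Under \ref{A0} and \ref{A1},
$t_{\mathrm{mix}}(\varepsilon,\mu_0)\le
\tau\,[1+\log(\chi^2(\mu_0\|\mu_\sigma)/\varepsilon)]_+$.
\end{corollary}

\begin{remark}
Suppose, as in~\cite[Cor.~1.5]{MN}, that $m^{-1}=O(d^l)$ with $l\ge0$, $M_D=O(1)$,
$M_{U,\sigma}=O(d)$ and $\log\chi^2(\mu_0\|\mu_\sigma)=O(d)$. Then $M=O(d)$. Hence
$t_{\mathrm{mix}}(1,\mu_0)$ is $O(d^{l+3})$ for fixed $\lambda$, and $O(d^{l+2})$ for
$\lambda=d$. The bound in~\cite{MN} is $O(d^{l+5})$.
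\end{remark}

\subsection{Main contributions and comparison with the literature}

\subsubsection{Main contributions}
The contribution is the proof, which differs from that of~\cite{MN} in four places.

\smallskip\noindent\textbf{(I) A completed square.}
We differentiate $\|f+\lambda G\Pi f\|^2$, where $G$ solves a Poisson equation in the
position variable. All but one of the resulting terms cancel. The remaining term is
controlled by a single operator bound. No small parameter has to be tuned, and the only
lower bound needed on the Lyapunov functional is that it is nonnegative.

\smallskip\noindent\textbf{(II) No core.}
Invariance of $\mu_\sigma$ follows by reversing paths. We then evolve densities and test
them against explicit functions, for which Dynkin's formula suffices. This replaces the
smoothing of the bounce rate, the Feller property and the core theorem
in~\cite[Sec.~3]{MN}.

\smallskip\noindent\textbf{(III) No auxiliary diffusion.}
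The tempered Langevin operator is applied only to functions in $C_c^\infty(\R^d)$, and the
only qualitative fact we need is that its range is dense. Its semigroup, its resolvent and
the Schauder theory behind~\cite[Lem.~2.3]{MN} do not appear.

\smallskip\noindent\textbf{(IV) No curvature.}
We compare the Hessian of a test function with its ordinary Laplacian, by an integration by
parts that differentiates the weight only once. This replaces~\cite[Lems~4.1 and~4.2]{MN}
and is the reason why second derivatives of $U$ and $\sigma$ play no role.

\smallskip
No result of~\cite{MN} is used. Besides the construction of the process~\cite{Davis} and
elementary semigroup theory, we quote only Weyl's lemma.

\subsubsection{Comparison with previous work}
We know of no proof of Corollary~\ref{cor:MN} other than the original one. The ideas that
we borrow are the following.

\smallskip\noindent\textit{(i) Modified $L^2$ functionals:}
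Correcting the $L^2$ norm through an elliptic problem in $x$ is the method of Dolbeault,
Mouhot and Schmeiser~\cite{DMS}. It was applied to the BPS in~\cite{ADNR} and, on
densities, in~\cite{LL}. The closest functional to ours is that of Fan, Li and
Lu~\cite{FLL}: for $\sigma\equiv1$, the operator $G\Pi$ is the adjoint of their corrector
with zero shift. We add a multiple of $\|G\Pi f\|^2$, which completes the square. The
observation that the sampler is a second-order lift, in the sense of~\cite{EL}, of the
tempered Langevin diffusion is due to~\cite{MN}, and Lemma~\ref{lem:lift} is our version of
Lemmas~2.6 and~2.7 there. The alternative route through space-time Poincar\'e
inequalities~\cite{LW,EGHLM} requires solving a divergence equation in space and time,
which is not needed here.

\smallskip\noindent\textit{(ii) Damped waves:}
The square is modelled on the classical multiplier identity
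$\frac{\ud}{\ud t}(\|y'+\lambda y\|^2+\ip{Ay}y)=-2\lambda\ip{Ay}y$ for the equation
$y''+\lambda y'+Ay=0$. The final step, which produces the prefactor $e$, is the argument of
Haraux and Komornik~\cite[Thm~8.1]{Kom}.

\smallskip\noindent\textit{(iii) Time reversal and cutoffs:}
Time reversal of piecewise deterministic processes, and reversibility up to a flip of the
velocity, are well known~\cite{LP,AL,CPS}. We use them in place of the approximation scheme
of~\cite{DGM} followed in~\cite{MN}. The proof of Lemma~\ref{lem:dense} is the standard
cutoff argument for essential self-adjointness; see~\cite[Sec.~3.2]{BGL}.

\subsection{Structure of the remainder of the paper}
Section~\ref{sec:hypo} constructs the Lyapunov functional and states the estimates behind
Theorem~\ref{thm:main}. Section~\ref{sec:semigroup}, which is independent of it, treats the
semigroup. Section~\ref{sec:proofs} proves the estimates and the theorem, and
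Section~\ref{sec:open} lists two open problems.

\section{Hypocoercivity for heavy tails via a completed square}\label{sec:hypo}

Let $\cL$ be the $L^2(\mu_\sigma)$-generator of the sampler, and $\cT$ that of the process
without refreshments. Theorem~\ref{thm:semigroup} below shows that both exist and that
$\cL=\cT+\lambda(\Pi-I)$. The proof of Theorem~\ref{thm:main} has three steps.\\
\textbf{(a)} For $g\in C_c^\infty(\R^d)$, we bound $\cT g$ and $\cT^2g$ by $\cL_\sigma g$,
where $\cL_\sigma$ is the tempered Langevin operator.\\
\textbf{(b)} Since $\cL_\sigma$ has dense range, the map $-\cL_\sigma g\mapsto\cT g$ extends
to a bounded operator $G$.\\
\textbf{(c)} Along the evolution of densities, $\|f\|^2$ dissipates $f-\Pi f$, while
$\|f+\lambda G\Pi f\|^2$ dissipates $\Pi f$ up to one cross term. A combination of the two
dissipates all of $f$.

\subsection{The tempered Langevin operator}
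For $g\in C_c^\infty(\R^d)$, set
\begin{equation}\label{eq:Lsigma}
 \cL_\sigma g\coloneqq e^{U}\dv(e^{-U}\sigma^2\nabla g)
 =\sigma^2\Delta g+(2\sigma\nabla\sigma-\sigma^2\nabla U)\cdot\nabla g .
\end{equation}
Then $-\int h\,\cL_\sigma g\,\ud\mu=\int\sigma^2\nabla g\cdot\nabla h\,\ud\mu$ for every
smooth $h$. In particular $\cL_\sigma g\in L^2_0(\mu)$.

\begin{lemma}\label{lem:dense}
Under \ref{A1}, the space $\cL_\sigma C_c^\infty(\R^d)$ is dense in $L^2_0(\mu)$.
\end{lemma}

\begin{lemma}\label{lem:lift}
Let $g,h\in C_c^\infty(\R^d)$. Then $g$ and $\cT g$ belong to $\Dom(\cT)$, and
\begin{equation}\label{eq:lift}
 \Pi\cT g=0,\qquad\ip{\cT g}{\cT h}=\ip{-\cL_\sigma g}{h},\qquad\Pi\cT^2g=\cL_\sigma g.
\end{equation}
Under \ref{A0} and \ref{A1}, moreover,
\begin{equation}\label{eq:bounds}
 \|\cT g\|\le m^{-1/2}\|\cL_\sigma g\|,\qquad\|\cT^2g\|\le\beta\|\cL_\sigma g\|.
\end{equation}
\end{lemma}

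\subsection{Construction of the Lyapunov functional and dissipation}
Assume \ref{A0} and \ref{A1}. By Lemma~\ref{lem:dense} and the first bound
in~\eqref{eq:bounds}, the rule
\[
 G(-\cL_\sigma g)\coloneqq\cT g,\qquad g\in C_c^\infty(\R^d),
\]
is well defined and extends to a bounded operator $G:L^2_0(\mu)\to L^2(\mu_\sigma)$. If
$-\cL_\sigma g_k\to h$, then $\cT g_k\to Gh$, and $(\cT^2g_k)$ is Cauchy by the second
bound. The generator $\cT$ is closed, so $Gh\in\Dom(\cT)$ and $\cT^2g_k\to\cT Gh$. Passing
to the limit in Lemma~\ref{lem:lift} gives, for $h\in L^2_0(\mu)$ and
$g\in C_c^\infty(\R^d)$,
\begin{gather}
 \Pi Gh=0,\qquad\ip{Gh}{\cT g}=\ip hg,\qquad\Pi\cT Gh=-h,\label{eq:Gid}\\
 \|Gh\|\le m^{-1/2}\|h\|,\qquad\|\cT Gh\|\le\beta\|h\|.\label{eq:Gbd}
\end{gather}
For $f\in L^2_0(\mu_\sigma)$, define
\[
 \cV(f)\coloneqq\frac{2}{3\lambda}\Bigl(\|f+\lambda G\Pi f\|^2+(1+\beta^2)\|f\|^2\Bigr).
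\]

\begin{theorem}[Dissipation]\label{thm:diss}
Assume \ref{A0} and \ref{A1}. Let $f_0\in\Dom(\cL^*)\cap L^2_0(\mu_\sigma)$ and
$f_t\coloneqq\cP_t^*f_0$. Then
\[
 0\le\cV(f_t)\le\tau\|f_t\|^2\qquad\text{and}\qquad
 \frac{\ud}{\ud t}\cV(f_t)\le-\|f_t\|^2 .
\]
\end{theorem}

\section{The semigroup $\cP$ on $L^2(\mu_\sigma)$}\label{sec:semigroup}

This section uses neither \ref{A0} nor \ref{A1}. Let $\hat\cP$ be the semigroup of the
process with $\lambda=0$. Bounces preserve the speed. So, over a bounded time interval
without refreshments, the path stays in a compact set determined by its starting point, and
$\lb$ is bounded on that set. Since the refreshment times form a Poisson process, neither
process explodes.

\begin{theorem}\label{thm:semigroup}
\textup{(I)} The measure $\mu_\sigma$ is invariant for $\cP$ and $\hat\cP$, and both are
strongly continuous contraction semigroups on $L^2(\mu_\sigma)$.\\
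\textup{(II)} Their generators $\cL$ and $\cT$ have the same domain, and
$\cL=\cT+\lambda(\Pi-I)$.\\
\textup{(III)} Let $\psi\in C^1(\R^{2d})$. If $\psi$ and
\begin{equation}\label{eq:T}
 v\cdot\nabla_x\psi(x,v)+\lb(x,v)\bigl(\psi(x,Rv)-\psi(x,v)\bigr)
\end{equation}
lie in $L^2(\mu_\sigma)$, then $\psi\in\Dom(\cT)$ and $\cT\psi$ equals~\eqref{eq:T}.
\end{theorem}

\begin{proof}
\underline{Proof of part (I):} We allow $\lambda=0$, so that $\hat\cP$ is covered too. For
measurable $f\ge0$, put
\[
 S_tf(x,v)\coloneqq e^{-\lambda t-\int_0^t\lb(x+sv,v)\ud s}f(x+tv,v),\qquad
 Jf(x,v)\coloneqq\lb(x,v)f(x,Rv)+\lambda\Pi f(x).
\]
Splitting according to the number of jumps and the times between them gives
\begin{equation}\label{eq:series}
 \cP_tf=S_tf+\sum_{k\ge1}\int_{\substack{s_0+\dots+s_k=t\\ s_0,\dots,s_k\ge0}}
 S_{s_0}JS_{s_1}\cdots JS_{s_k}f\ \ud s_1\cdots\ud s_k .
\end{equation}
We claim that $S_t$ and $J$ are symmetric for the symmetric form
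\[
 [f,h]\coloneqq\int f(x,v)h(x,-v)\,\ud\mu_\sigma,\qquad f,h\ge0 .
\]
Since $a_+=(a+|a|)/2$,
\[
 H(x,v)+\int_0^t\lb(x+sv,v)\,\ud s
 =\frac12\Bigl(H(x,v)+H(x+tv,v)+\int_0^t|v\cdot\nabla_xH(x+sv,v)|\,\ud s\Bigr).
\]
As $H$ is even in $v$, the right-hand side is unchanged by the substitution
$(x,v)\mapsto(x+tv,-v)$. This substitution preserves Lebesgue measure and interchanges
$(x+tv,v)$ with $(x,-v)$. Hence $[S_tf,h]=[S_th,f]$.

For fixed $x$, the map $v\mapsto-Rv$ acts on each sphere $\{|v|=r\}$ as a fixed orthogonal
transformation. It therefore preserves $\kappa_x$. It also preserves $\lb$, and it
interchanges $Rv$ with $-v$. Together with $[\Pi f,h]=\int\Pi f\,\Pi h\,\ud\mu$, this gives
$[Jf,h]=[Jh,f]$ and proves the claim.

The integrals in~\eqref{eq:series} are unchanged when the order of $s_0,\dots,s_k$ is
reversed. By Tonelli's theorem, $[\cP_tf,h]=[f,\cP_th]$. Taking $h=1$ and using
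$\cP_t1=1$, we obtain $\mu_\sigma(\cP_tf)=\mu_\sigma(f)$. Jensen's inequality now shows
that $\cP_t$ is a contraction. Strong continuity holds on bounded continuous functions,
because paths are right-continuous, and it extends by density.

\smallskip\noindent\underline{Proof of part (II):} Conditioning on the first refreshment
gives
\[
 \cP_tf=e^{-\lambda t}\hat\cP_tf+\lambda\int_0^te^{-\lambda s}\hat\cP_s\Pi\cP_{t-s}f\,\ud s
\]
for bounded $f$, and hence for all $f\in L^2(\mu_\sigma)$. By strong continuity,
$t^{-1}(\cP_tf-\hat\cP_tf)\to\lambda(\Pi f-f)$ in $L^2(\mu_\sigma)$ as $t\downarrow0$.

\smallskip\noindent\underline{Proof of part (III):} Call the function in~\eqref{eq:T}
$\varphi$. From a given starting point, the process with $\lambda=0$ stays up to time $t$ in
a deterministic compact set, on which $\psi$, $\nabla_x\psi$ and $\lb$ are bounded. So
Dynkin's formula $\hat\cP_t\psi-\psi=\int_0^t\hat\cP_s\varphi\,\ud s$ holds at every point.
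Divide by $t$ and use strong continuity.
\end{proof}

On a Hilbert space, the adjoint of a strongly continuous semigroup is strongly continuous
and is generated by the adjoint of the generator~\cite[Ch.~1, Cor.~10.6]{Pazy}. Thus $\cL^*$
generates $\cP^*$. Likewise $\cT^*$ generates a contraction semigroup, so
$\ip{\cT^*f}f\le0$. By part~(II),
\begin{equation}\label{eq:micro}
 \ip{\cL^*f}{f}\le-\lambda\|f-\Pi f\|^2\qquad\text{for }f\in\Dom(\cL^*).
\end{equation}
Since $\cP_t1=\cP_t^*1=1$, both semigroups preserve $L^2_0(\mu_\sigma)$. Their restrictions
to it are adjoint to each other and so have the same norm.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:dense}}
Let $h\in L^2_0(\mu)$ be orthogonal to $\cL_\sigma C_c^\infty(\R^d)$. Then
$\dv(e^{-U}\sigma^2\nabla h)=0$ in the sense of distributions. By Weyl's lemma,
distributional solutions of a homogeneous elliptic equation with smooth coefficients are
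smooth~\cite[Cor.~8.3.2]{Hor}, so $h$ is smooth. For $\chi\in C_c^\infty(\R^d)$,
orthogonality to $\cL_\sigma(\chi^2h)$ reads
$\int\sigma^2\nabla h\cdot\nabla(\chi^2h)\,\ud\mu=0$, that is,
\[
 \int\sigma^2|\nabla(\chi h)|^2\,\ud\mu=\int\sigma^2|\nabla\chi|^2h^2\,\ud\mu .
\]
Take $\chi=\chi_1(\cdot/k)$, where $\chi_1\in C_c^\infty(\R^d)$ equals $1$ on the unit
ball. Since $\sigma(x)\le\sigma(0)+M_D|x|$, the function $\sigma|\nabla\chi|$ is bounded
uniformly in $k\ge1$, and it vanishes for $|x|\le k$. So the right-hand side tends to $0$ as
$k\to\infty$. Hence $\nabla h=0$, and $h=0$ because its mean is zero.\qed

\subsection{Proof of Lemma~\ref{lem:lift}}
\underline{Proof of~\eqref{eq:lift}:}
Functions with compact support in $x$ and polynomial growth in $v$, uniformly in $x$, lie in
$L^2(\mu_\sigma)$. So Theorem~\ref{thm:semigroup}(III) applies to $g$, $\cT g$ and
$h\,\cT g$. It gives
\begin{equation}\label{eq:T2}
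 \cT g=v\cdot\nabla g,\qquad
 \cT^2g=v\cdot(\nabla^2g)v-2(v\cdot n)_+^2\,\nabla_xH\cdot\nabla g,
\end{equation}
and $\cT(h\,\cT g)=\cT h\,\cT g+h\,\cT^2g$. The first two identities in~\eqref{eq:lift}
hold because $\kappa_x$ has mean zero and covariance $\sigma^2I_d$. By invariance,
$\cT(h\,\cT g)$ has mean zero. Thus
$\ip h{\cT^2g}=-\ip{\cT h}{\cT g}=\ip h{\cL_\sigma g}$ for all $h\in C_c^\infty(\R^d)$,
which is the third identity.

\smallskip\noindent\underline{Proof of~\eqref{eq:bounds}:}
Put
\[
 a\coloneqq\bigl\|\sigma^2|\nabla^2g|_F\bigr\|,\qquad b\coloneqq\|\sigma^2\Delta g\|,\qquad
 c\coloneqq\bigl\|\sigma|\nabla g|\bigr\|=\|\cT g\| .
\]
By \ref{A0}, $c^2=\ip{-\cL_\sigma g}{g-\mu(g)}\le m^{-1/2}c\,\|\cL_\sigma g\|$. This is the
first bound. For the second, we estimate the two terms of $\cT^2g$ in~\eqref{eq:T2}
separately. At a fixed $x$, write $v=\sigma Z$ with $Z\sim\mathcal N(0,I_d)$.

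\emph{The Hessian term.} Note that $M_{U,\sigma}+4M_D\le M$. So~\eqref{eq:Lsigma} gives
$b\le\|\cL_\sigma g\|+Mc$. Integrate the identity
\[
 |\nabla^2g|_F^2-(\Delta g)^2=\dv\bigl((\nabla^2g)\nabla g-\Delta g\,\nabla g\bigr)
\]
against $\sigma^4\,\ud\mu$. One integration by parts and the Cauchy--Schwarz inequality
yield
\[
 a^2-b^2=\int\sigma^3(\sigma\nabla U-4\nabla\sigma)\cdot
 \bigl((\nabla^2g)\nabla g-\Delta g\,\nabla g\bigr)\,\ud\mu\le Mc\,(a+b).
\]
Hence $a\le b+Mc$, and both $a$ and $b$ are at most $\|\cL_\sigma g\|+2Mc$. Since
$\E(Z\cdot BZ)^2=2|B|_F^2+(\operatorname{tr}B)^2$ for a symmetric matrix $B$,
\begin{equation}\label{eq:hess}
 \|v\cdot(\nabla^2g)v\|=\sqrt{2a^2+b^2}\le\sqrt3\,\bigl(\|\cL_\sigma g\|+2Mc\bigr).
\end{equation}

\emph{The bounce term.} By~\eqref{eq:gradH} and \ref{A1}, its absolute value is at most
\[
 2\sigma|\nabla g|\,(Z\cdot n)_+^2\,\bigl(M_{U,\sigma}+M_D\bigl|d-|Z|^2\bigr|\bigr).
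\]
The vector $n$ depends on $Z$ only through $|Z|$, so $(Z\cdot n,|Z|)$ has the law of
$(Z_1,|Z|)$. We have $\E(Z_1)_+^4=3/2$. Under the law of $Z$ reweighted by
$\frac23(Z_1)_+^4$, the variable $Z_1^2$ is $\chi^2_5$, and so $|Z|^2$ is $\chi^2_{d+4}$.
Under this law, $(d-|Z|^2)^2$ has mean $16+2(d+4)=2d+24$. By Minkowski's inequality, the
bounce term has $L^2(\kappa_x)$-norm at most
$2\sigma|\nabla g|\sqrt{3/2}\,M$. Its $L^2(\mu_\sigma)$-norm is therefore at most
$\sqrt6\,Mc$.

Adding this to~\eqref{eq:hess}, and using $2\sqrt3+\sqrt6<6$, we get
\[
 \|\cT^2g\|\le2\|\cL_\sigma g\|+6Mc\le\beta\|\cL_\sigma g\| .\pushQED{\qed}\qedhere\popQED
\]

\subsection{Proof of Theorem~\ref{thm:diss}}
By~\eqref{eq:Gbd}, and since $2\beta\ge1$,
\[
 0\le\cV(f)\le\frac2{3\lambda}\Bigl(\bigl(1+\lambda/\sqrt m\bigr)^2+1+\beta^2\Bigr)\|f\|^2
 \le\tau\|f\|^2 .
\]
Now write $f=f_t$, $u\coloneqq\Pi f$, $w\coloneqq f-u$ and $p\coloneqq Gu$. These are
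continuously differentiable in $t$, with $\dot f=\cL^*f$ and $\dot p=G\dot u$. For
$g\in C_c^\infty(\R^d)$ we have $\cL g=\cT g$, so~\eqref{eq:Gid} gives
\[
 \ip{\dot p}{\cT g}=\ip{\dot u}{g}=\ip{\dot f}{g}=\ip{f}{\cT g}.
\]
Every $q$ in the range of $G$ is a limit of functions $\cT g$ and satisfies $\Pi q=0$. Hence
$\ip{\dot p}q=\ip fq=\ip wq$ for all such $q$. The choice $q=\dot p$ gives
$\|\dot p\|\le\|w\|$. The choices $q=\dot p$ and $q=p$ then give
\begin{equation}\label{eq:pdot}
 \ip{\dot p}{f}=\|\dot p\|^2\le\|w\|^2,\qquad\ip{\dot p}{p}=\ip fp .
\end{equation}
Also $p\in\Dom(\cT)$ and $\Pi p=0$, so $\cL p=\cT p-\lambda p$. With~\eqref{eq:micro}, we
have
\begin{equation}\label{eq:fdot}
 \ip{\dot f}{f}\le-\lambda\|w\|^2,\qquad\ip{\dot f}{p}=\ip f{\cT p}-\lambda\ip fp .
\end{equation}
When~\eqref{eq:pdot} and~\eqref{eq:fdot} are combined, the terms $\|w\|^2$ and $\ip fp$
cancel:
\begin{align*}
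 \frac12\frac{\ud}{\ud t}\|f+\lambda p\|^2
 &=\ip{\dot f}f+\lambda\ip{\dot p}f+\lambda\ip{\dot f}p+\lambda^2\ip{\dot p}p\\
 &\le\lambda\ip f{\cT p}\le\lambda\bigl(-\|u\|^2+\beta\|u\|\|w\|\bigr).
\end{align*}
The last step uses $\Pi\cT p=-u$ and $\|\cT p\|\le\beta\|u\|$, from~\eqref{eq:Gid}
and~\eqref{eq:Gbd}. Finally, $\beta\|u\|\|w\|\le\frac14\|u\|^2+\beta^2\|w\|^2$, so
\[
 \frac{\ud}{\ud t}\cV(f)\le\frac43\Bigl(-\|u\|^2+\beta\|u\|\|w\|-(1+\beta^2)\|w\|^2\Bigr)
 \le-\|u\|^2-\|w\|^2=-\|f\|^2 .\pushQED{\qed}\qedhere\popQED
\]

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f_t$ be as in Theorem~\ref{thm:diss}. That theorem gives
$\frac{\ud}{\ud t}\cV(f_t)\le-\cV(f_t)/\tau$, and hence
$\cV(f_t)\le\tau e^{-t/\tau}\|f_0\|^2$. Since $\|f_t\|$ is nonincreasing and $\cV\ge0$, for
$t\ge\tau$ we have
\[
 \tau\|f_t\|^2\le\int_{t-\tau}^t\|f_s\|^2\,\ud s\le\cV(f_{t-\tau})
 \le\tau e^{1-t/\tau}\|f_0\|^2 .
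\]
For $t<\tau$, the bound $\|f_t\|^2\le e^{1-t/\tau}\|f_0\|^2$ holds by contractivity. The
space $\Dom(\cL^*)$ is dense and contains the constants, so its mean-zero elements are dense
in $L^2_0(\mu_\sigma)$. Thus $\cP_t^*$ has squared norm at most $e^{1-t/\tau}$ on
$L^2_0(\mu_\sigma)$, and so does $\cP_t$.\qed

\section{Open problems and future directions}\label{sec:open}

\subsection{Dependence on the dimension}
Minimising~\eqref{eq:constants} over $\lambda$ gives $\tau=8(2M+\sqrt m)/m$, attained at
$\lambda=6M+3\sqrt m$. We do not know whether this dependence on $M$, and through it on $d$,
is sharp for polynomial or stretched-exponential targets.

\subsection{Other tempered lifts}
The cancellation in Theorem~\ref{thm:diss} occurs because refreshment multiplies every
function $v\cdot\nabla g$ by the same constant $-\lambda$. The tempered underdamped Langevin
dynamics proposed in~\cite[Sec.~5.2]{MN} has a position-dependent friction, so our proof
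does not cover it. It would be interesting to find the corresponding square.

\begin{thebibliography}{99}

\bibitem{ADW} C.~Andrieu, P.~Dobson and A.~Q.~Wang, \emph{Subgeometric hypocoercivity for
piecewise-deterministic Markov process Monte Carlo methods}, Electron. J. Probab.
\textbf{26} (2021), 1--26.

\bibitem{ADNR} C.~Andrieu, A.~Durmus, N.~N\"usken and J.~Roussel, \emph{Hypocoercivity of
piecewise deterministic Markov process-Monte Carlo}, Ann. Appl. Probab. \textbf{31} (2021),
2478--2517.

\bibitem{AL} C.~Andrieu and S.~Livingstone, \emph{Peskun--Tierney ordering for Markovian
Monte Carlo: beyond the reversible scenario}, Ann. Statist. \textbf{49} (2021), 1958--1981.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov
Diffusion Operators}, Springer, 2014.

\bibitem{BVD} A.~Bouchard-C\^ot\'e, S.~J.~Vollmer and A.~Doucet, \emph{The bouncy particle
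sampler: a nonreversible rejection-free Markov chain Monte Carlo method}, J. Amer. Statist.
Assoc. \textbf{113} (2018), 855--867.

\bibitem{CPS} A.~Chevallier, S.~Power and M.~Sutton, \emph{Towards practical PDMP sampling:
Metropolis adjustments, locally adaptive step-sizes, and NUTS-based time lengths}, 2025,
arXiv:2503.11479.

\bibitem{Davis} M.~H.~A.~Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear
kinetic equations conserving mass}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3807--3828.

\bibitem{DGM} A.~Durmus, A.~Guillin and P.~Monmarch\'e, \emph{Piecewise deterministic Markov
processes and their invariant measures}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{57} (2021), 1442--1475.

\bibitem{EGHLM} A.~Eberle, A.~Guillin, L.~Hahn, F.~L\"orler and M.~Michel, \emph{Convergence
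of non-reversible Markov processes via lifting and flow Poincar\'e inequality}, 2025,
arXiv:2503.04238.

\bibitem{EL} A.~Eberle and F.~L\"orler, \emph{Non-reversible lifts of reversible diffusion
processes and relaxation times}, Probab. Theory Related Fields \textbf{194} (2026), 173--203.

\bibitem{FLL} Z.~Fan, B.~Li and J.~Lu, \emph{Sharp hypocoercive convergence estimates for
underdamped Langevin dynamics via the modified $L^2$ method}, 2026, arXiv:2604.10068.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
Springer, 2003.

\bibitem{Kom} V.~Komornik, \emph{Exact Controllability and Stabilization: The Multiplier
Method}, Masson and Wiley, 1994.

\bibitem{LP} A.~L\"opker and Z.~Palmowski, \emph{On time reversal of piecewise deterministic
Markov processes}, Electron. J. Probab. \textbf{18} (2013), no.~13.

\bibitem{LL} J.~Lu and Y.~Luo, \emph{R\'enyi mixing bounds for kinetic samplers via $L^2$
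hypocoercivity}, 2026, arXiv:2611.03921.

\bibitem{LW} J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for
piecewise deterministic Markov processes in MCMC algorithms}, Ann. Appl. Probab. \textbf{32}
(2022), 1333--1361.

\bibitem{MN} A.~Mijatovi\'c and V.~Niraj, \emph{Hypocoercivity of tempered bouncy particle
samplers for heavy-tailed targets}, 2026, arXiv:2608.29657.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, 1983.

\bibitem{RR} G.~O.~Roberts and J.~S.~Rosenthal, \emph{Polynomial convergence rates of
piecewise deterministic Markov processes}, Methodol. Comput. Appl. Probab. \textbf{25}
(2023), 1--18.

\end{thebibliography}

\end{document}
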